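\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\allowdisplaybreaks

\title[Three adjacent quermassintegrals and Santal\'o's problem]{Alexandrov--Fenchel type inequalities for three adjacent quermassintegrals and Santal\'o's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{MSC (2020)} 52A39, 52A55, 53C42}

\begin{abstract}
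M. Chen proved that, among convex hypersurfaces of $\mathbb{S}^{n+1}$ with given quermassintegral $\A_{k-1}$, geodesic spheres minimize $\int_M\sigma_k\,d\mu_g$. In $\HH^{n+1}$ the same statement is stronger than the Alexandrov--Fenchel inequality. For $n=2$, $k=1$ it was conjectured by Santal\'o and is known to be false. We prove it for all convex hypersurfaces of $\HH^{n+1}$ when $n>2k+2+\sqrt{2k(k+1)}$, and we disprove it when $n\le 2k+1$. Its linear form $\int_M\sigma_k\,d\mu_g>\frac nk\A_{k-1}(\Omega)$ holds if and only if $n\ge 2k+2$. The main step is an inequality among three adjacent quermassintegrals in $\R^{n+1}$ and $\HH^{n+1}$. It bounds an Alexandrov--Fenchel deficit from below by the preceding one, with a constant independent of $n$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

We write $N^{n+1}(K)$ for $\mathbb{S}^{n+1}$, $\R^{n+1}$ or $\HH^{n+1}$ according as $K=1$, $0$ or $-1$. Consider a smooth closed hypersurface $M$ bounding a domain $\Omega\subset N^{n+1}(K)$, and let $\sigma_k$ be the $k$-th elementary symmetric function of its principal curvatures.

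\begin{definition}\label{def-A}
The \textbf{quermassintegrals} of $\Omega$ are $\A_{-1}=\Vol(\Omega)$, $\A_0=|M|$ and
\[
\A_1=\int_M\sigma_1\,d\mu_g+nK\A_{-1},\qquad
\A_k=\int_M\sigma_k\,d\mu_g+\frac{K(n-k+1)}{k-1}\A_{k-2}\quad(k\ge2).
\]
We also use the normalization $W_0=\A_{-1}$ and $W_l=\A_{l-1}\big/\big(l\binom nl\big)$ for $1\le l\le n$.
\end{definition}

In $\R^{n+1}$, the Alexandrov--Fenchel inequalities \cite{Schneider} say that among convex hypersurfaces with given $\int_M\sigma_{k-1}\,d\mu_g$, round spheres minimize $\int_M\sigma_k\,d\mu_g$. For $K\ne0$ and $1\le k\le n-1$ this statement has two counterparts:
\begin{align}
\A_k(\Omega)&\ge\xi_{k,k-1}\big(\A_{k-1}(\Omega)\big),\label{AF}\\
\int_M\sigma_k\,d\mu_g&\ge\eta_k\big(\A_{k-1}(\Omega)\big).\label{main-ineq}
\end{align}
Here $\xi_{k,k-1}$ and $\eta_k$ are the functions for which geodesic spheres give equality.

In $\mathbb{S}^{n+1}$, both are now known for convex hypersurfaces. M. Chen \cite{Chen} proved \eqref{main-ineq} by an inverse curvature flow. Luo, Wei and Zhou \cite{LWZ} then proved \eqref{AF}, which had been conjectured by Brendle, Guan and Li and by Chen, Guan, Li and Scheuer \cite{CGLS}.

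In $\HH^{n+1}$, Wang and Xia \cite{WX} proved \eqref{AF} for horospherically convex domains, and Wei and Zhang \cite{WZ} recently proved it for all convex bodies. Inequality \eqref{main-ineq} is a different matter. The integral $\int_M\sigma_k\,d\mu_g$ is now a positive combination of $\A_k$ and $\A_{k-2}$. When $\A_{k-1}$ is fixed, the ball minimizes the first of these and maximizes the second. So \eqref{main-ineq} asks that one Alexandrov--Fenchel deficit outweigh another. It is the only comparison of $\int_M\sigma_k\,d\mu_g$ with a quermassintegral that \eqref{AF} leaves undecided.

For $k=1$, with $\omega_n=|\mathbb{S}^n|$, the hyperbolic inequality \eqref{main-ineq} reads
\begin{equation}\label{Santalo}
\Big(\int_M\sigma_1\,d\mu_g\Big)^2\ge n^2\omega_n^{\frac2n}|M|^{\frac{2(n-1)}n}+n^2|M|^2 .
\end{equation}
Santal\'o \cite{Santalo} conjectured this for $n=2$ in 1963. Naveira and Solanes observed that large doubled discs violate it (see \cite{Natario}). For further work on surfaces see \cite{Natario,Ghomi-Spruck,Hong}. Linear inequalities between curvature integrals and quermassintegrals in all dimensions go back to Gallego and Solanes \cite{Gallego-Solanes}.

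Our main result is that \eqref{main-ineq} does hold in $\HH^{n+1}$, for every $k$, once the dimension exceeds a bound linear in $k$.

\begin{theorem}\label{thm-main}
Let $k\ge1$ and
\begin{equation}\label{range}
n>2k+2+\sqrt{2k(k+1)}.
\end{equation}
Then every smooth closed convex hypersurface $M=\partial\Omega$ in $\HH^{n+1}$ satisfies
\[
\int_M\sigma_k\,d\mu_g\ge\eta_k\big(\A_{k-1}(\Omega)\big),
\]
with equality exactly for geodesic spheres. In particular, \eqref{Santalo} holds for $n\ge7$.
\end{theorem}

A restriction of this kind is necessary. For the linear form of the inequality we find the exact range of validity. Note that $\eta_k(s)/s\to n/k$ as $s\to\infty$, so the constant below cannot be increased.

\begin{theorem}\label{thm-linear}
Let $1\le k\le n-1$. If $n\ge2k+2$, then every smooth closed convex hypersurface $M=\partial\Omega$ in $\HH^{n+1}$ satisfies
\begin{equation}\label{linear}
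\int_M\sigma_k\,d\mu_g>\frac nk\,\A_{k-1}(\Omega).
\end{equation}
If $n\le2k+1$, there are smooth closed convex hypersurfaces in $\HH^{n+1}$ that violate both \eqref{main-ineq} and \eqref{linear}.
\end{theorem}

Theorem \ref{thm-main} follows from a relation among three adjacent quermassintegrals, which also holds in Euclidean space. Let $B_r$ be a geodesic ball of radius $r$. Its boundary has principal curvatures $\lambda(r)=1/r$ if $K=0$, and $\lambda(r)=\coth r$ if $K=-1$.

\begin{theorem}\label{thm-three}
Let $K\in\{0,-1\}$ and $1\le k\le n-2$. Let $\Omega\subset N^{n+1}(K)$ be a compact convex set with $W_k(\Omega)=W_k(B_r)$, $r>0$. Then
\begin{equation}\label{three}
W_{k+1}(\Omega)-W_{k+1}(B_r)\ \ge\ \tau\,\lambda(r)^2\big(W_{k-1}(B_r)-W_{k-1}(\Omega)\big)
\end{equation}
holds with $\tau=1/7$. Under \eqref{range} it also holds with $\tau=k/(n-k)$.
\end{theorem}

The inequalities \eqref{AF} say only that each side of \eqref{three} is nonnegative. In $\R^{n+1}$, the quadratic Alexandrov--Fenchel inequality bounds $W_{k+1}$ from above in terms of $W_k$ and $W_{k-1}$, whereas \eqref{three} bounds it from below.

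\begin{remark}
We do not settle \eqref{main-ineq} for $2k+2\le n\le 2k+2+\sqrt{2k(k+1)}$, and we do not determine the best $\tau$ in \eqref{three}. It is at most $k/(k+2)$ by Remark \ref{rem-best}, so $1/7$ is within a factor $7$ of it for all $n$ and $k$.
\end{remark}

The proof of Theorem \ref{thm-three} uses the variational scheme of Wei and Zhang \cite{WZ}. They minimize a penalized deficit and test its one-sided first variation, over exposed points, with a curvature quotient that is concave on normal cones. They then bound the total Gauss curvature by Newton's inequalities for curvature measures. We quote two results of \cite{WZ} and prove the rest of what we need.

The new difficulty is that the first variation of \eqref{three} has the form
\[
E_{k+1}-(1+\tau)\mu E_k+\tau\mu^2E_{k-1},\qquad E_l=\sigma_l\Big/\binom nl .
\]
Newton's inequality bounds $E_{k-1}$ from above, but here a bound from below is needed. We obtain one from the convexity of the sequence $lE_{l-1}/E_l$. We then test with the quotient $E_{k+2}/E_{k+1}$, one order above the quotient that occurs in the problem. This gives a linear inequality among three curvature measures, which is enough to control the Gauss curvature. Inequality \eqref{linear} comes from a hyperbolic analogue of the Euclidean inequality of Bokowski and Heil \cite{BH}.

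Section 2 collects facts about convex sets and symmetric functions. Section 3 proves Theorems \ref{thm-three} and \ref{thm-main}, and Section 4 proves Theorem \ref{thm-linear}.

\section{Setting and general facts}

From now on $K\in\{0,-1\}$. Put $\phi(\rho)=\rho$ if $K=0$ and $\phi(\rho)=\sinh\rho$ if $K=-1$. Then $\lambda=\phi'/\phi$ is decreasing and convex, with $\lambda'=-\phi^{-2}$. The functions $f_l(r)=W_l(B_r)$ satisfy
\[
f_l(0)=0,\qquad f_l'=\omega_n\phi^n\lambda^l\qquad(0\le l\le n),
\]
so they are increasing and convex. The functionals $W_l$ extend continuously, in the Hausdorff metric, to all nonempty compact convex sets.

We recall the curvature measures of such a set $\Omega$, which may have empty interior; see \cite{Kohlmann}, \cite[Chapter 4]{Schneider} and \cite[Section 2]{WZ}. Let $\Nor\Omega$ be the set of pairs $(x,\nu)$ with $\nu$ an outer unit normal at $x\in\Omega$, and let $\pi(x,\nu)=x$. Let $\Omega^\rho=\{\dist(\cdot,\Omega)\le\rho\}$. For $\rho>0$, the map $(x,\nu)\mapsto\exp_x\rho\nu$ identifies $\Nor\Omega$ with the $C^{1,1}$ hypersurface $\partial\Omega^\rho$. Let $\mathfrak m$ be the measure on $\Nor\Omega$ corresponding to area on $\partial\Omega^1$.

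Almost every $(x,\nu)$ is \emph{regular}. This means that each $\partial\Omega^\rho$ is twice differentiable at $\exp_x\rho\nu$, with principal directions parallel along the normal geodesic and principal curvatures
\begin{equation}\label{parallel}
\frac{\kappa_i\phi'(\rho)-K\phi(\rho)}{\phi'(\rho)+\kappa_i\phi(\rho)},\qquad \kappa_i=\kappa_i(x,\nu)\in[0,\infty].
\end{equation}
The functions $e_l(\kappa)=E_l(\kappa)/\prod_i(\phi'(1)+\kappa_i\phi(1))$ extend continuously to $[0,\infty]^n$. Set
\[
\Theta_l=e_l(\kappa)\,\mathfrak m,\qquad C_l=\pi_*\Theta_l,\qquad T_l(\Omega)=\Theta_l(\Nor\Omega)\qquad(0\le l\le n).
\]
For a smooth boundary, $C_l=E_l\,d\mu_g$. In the coordinates $(x,\nu,\rho)$, the volume element outside $\Omega$ is
\begin{equation}\label{local-Steiner}
\sum_{l=0}^n\binom nl\phi(\rho)^l\phi'(\rho)^{n-l}\,d\Theta_l\,d\rho .
\end{equation}
The total masses are
\begin{equation}\label{T-W}
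T_l=(n-l)W_{l+1}-KlW_{l-1}\quad(0\le l<n),\qquad T_n=\omega_n-KnW_{n-1}.
\end{equation}
Integrating \eqref{local-Steiner} and using \eqref{T-W} gives the Steiner formula
\begin{equation}\label{Steiner}
\Vol(\Omega^\rho)=f_0(\rho)+\sum_{l=0}^n\binom nl\phi(\rho)^l\phi'(\rho)^{n-l}\,W_l(\Omega).
\end{equation}

We use the following two theorems. The first is classical for $K=0$. Wei and Zhang derive the second from the mixed Hessian inequality of Dinew and Lu \cite{DL}.

\begin{theorem}[\cite{Schneider}, {\cite[Theorem 1.1]{WZ}}]\label{thm-AF}
For a nonempty compact convex set $\Omega\subset N^{n+1}(K)$, the radii $f_l^{-1}(W_l(\Omega))$ are nondecreasing in $l=0,\dots,n$. If two of them are equal and positive, then $\Omega$ is a geodesic ball.
\end{theorem}

\begin{theorem}[{\cite[Proposition 4.1]{WZ}}]\label{thm-Newton}
For a nonempty compact convex set $\Omega\subset N^{n+1}(K)$, let $a_l$ be the density of $C_l$ with respect to $C_0+\dots+C_n$. Then, almost everywhere, $a_l^2\ge a_{l-1}a_{l+1}$ for $1\le l<n$, and the indices $l$ with $a_l>0$ form an interval.
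\end{theorem}

Next we record the first variation formula in a form that needs no smoothness.

\begin{definition}
A function $v\ge0$ on $\Nor\Omega$ is an \textbf{inward speed} if there are nonempty compact convex sets $\Omega_t\subset\Omega$, at Hausdorff distance $O(t)$ from $\Omega$, such that
\[
\dist(\exp_x\rho\nu,\Omega_t)=\rho+t\,v(x,\nu)+o(t)\qquad(t\downarrow0)
\]
for each $(x,\nu)\in\Nor\Omega$ and $\rho>0$.
\end{definition}

\begin{lemma}\label{lem-variation}
In this situation $\frac{d}{dt}\big|_{t=0^+}W_l(\Omega_t)=-\int v\,d\Theta_l$ for $0\le l\le n$. Moreover, $W_l$ is locally Lipschitz in the Hausdorff metric.
\end{lemma}

\begin{proof}
The functions $\binom nj\phi^j(\phi')^{n-j}$ are linearly independent. Choose $\chi\in C_c(0,\infty)$ whose integral against the $j$-th one is $\delta_{jl}$, and put $G(a)=\int_a^\infty\chi$. By Fubini's theorem and \eqref{Steiner}, every nonempty compact convex set $\Omega'$ satisfies
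\[
\int G\big(\dist(y,\Omega')\big)\,dy=\int_0^\infty\chi f_0\,d\rho+W_l(\Omega').
\]
This gives the Lipschitz property. Now take $\Omega'=\Omega_t$. By dominated convergence, the derivative of the left side is the integral of $-\chi(\rho)v(x,\nu)$ against \eqref{local-Steiner}, which is $-\int v\,d\Theta_l$.
\end{proof}

We turn to symmetric functions. For $0\le j<n$ let $Q_j=E_{j+1}/E_j$ on $(0,\infty)^n$. It is nondecreasing in each variable, and $Q_{j+1}\le Q_j$ by Newton's inequality. Since $Q_j$ is comparable to the $(j+1)$-th largest $\kappa_i$, it extends to a continuous map $[0,\infty]^n\to[0,\infty]$, and
\begin{equation}\label{Q-e}
e_{j+1}=Q_je_j\ \text{ where }Q_j<\infty,\qquad e_0=\dots=e_j=0\ \text{ where }Q_j=\infty .
\end{equation}

\begin{lemma}\label{lem-convex}
For $\kappa\in(0,\infty)^n$ and $1\le k\le n-2$,
\[
k\frac{E_{k-1}}{E_k}-2(k+1)\frac{E_k}{E_{k+1}}+(k+2)\frac{E_{k+1}}{E_{k+2}}\ge0 .
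\]
\end{lemma}

\begin{proof}
Differentiate $\prod_i(z+\kappa_i)$ exactly $n-k-2$ times. By Rolle's theorem we obtain $k+2$ positive numbers with the same $E_0,\dots,E_{k+2}$. So we may assume $n=k+2$. Put $y_i=1/\kappa_i$ and $s_j=\sum_iy_i^j$. Then $E_{n-j}(\kappa)=E_n(\kappa)E_j(y)$. Using $2\sigma_2(y)=s_1^2-s_2$ and $6\sigma_3(y)=s_1^3-3s_1s_2+2s_3$, the expression in the lemma becomes
\[
\frac{3\sigma_3(y)}{\sigma_2(y)}-\frac{4\sigma_2(y)}{\sigma_1(y)}+\sigma_1(y)=\frac{2(s_1s_3-s_2^2)}{s_1(s_1^2-s_2)} .
\]
This is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\section{Inward variations and applications}

Throughout this section $1\le k\le n-2$ and $m=n-k$. We fix constants in one of two ways:
\begin{align*}
\text{(A)}\quad&\tau=\tfrac17,\qquad c_1=c_2=\tfrac37;\\
\text{(B)}\quad&\tau=\tfrac km,\qquad c_1=\tfrac12-\tfrac{k+1}m,\qquad c_2=\tfrac12+\tfrac1m,\qquad\text{assuming \eqref{range}}.
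\end{align*}
Condition \eqref{range} gives $n>3k+3$, so $m\ge2k+4\ge6$ in case (B). In both cases
\begin{equation}\label{constants}
0<c_1\le c_2,\qquad c_1+c_2=1-\tau,\qquad 4(1-c_2)\Big(c_2-\frac{2\tau}k\Big)\ge\frac{k(1+\tau)^2}{2(k+1)} .
\end{equation}
Indeed, the last inequality reduces to $k^2+k\ge2$ in case (A). In case (B) it reads $2(k+1)(n-k-2)^2\ge kn^2$, which is equivalent to $(n-2k-2)^2\ge2k(k+1)$. In case (B) we also have
\begin{equation}\label{constants-B}
(m-1)\frac{c_1}{c_2}=\frac{(m-1)(m-2k-2)}{m+2}\ge\frac{2(m-1)}{m+2}\ge\frac54\ge1+\frac\tau2 .
\end{equation}

We start with the pointwise inequality on which the proof rests.

\begin{lemma}\label{lem-key}
Let $\mu>0$ and $\kappa\in[0,\infty]^n$ with $Q_{k+1}(\kappa)<\infty$. Then
\begin{equation}\label{key}
Q_{k+1}\big(e_{k+1}-(1+\tau)\mu e_k+\tau\mu^2e_{k-1}\big)\ge c_1\mu(e_{k+1}-\mu e_k)+c_2(e_{k+2}-\mu e_{k+1}).
\end{equation}
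\end{lemma}

\begin{proof}
By continuity we may take $\kappa\in(0,\infty)^n$ and replace $e_l$ by $E_l$. By scaling we may then take $\mu=1$. Write $Q_k=z$ and $Q_{k+1}=\vartheta z$, where $0<\vartheta\le1$. Multiplying the inequality of Lemma \ref{lem-convex} by $Q_{k+1}$ gives
\[
Q_{k+1}\frac{E_{k-1}}{E_k}\ge\frac{\big(2(k+1)\vartheta-(k+2)\big)_+}{k}.
\]
Hence the difference of the two sides of \eqref{key}, divided by $E_k$, is at least
\[
H(\vartheta)=(1-c_2)\vartheta z^2-\big((1+\tau)\vartheta+c_1-c_2\big)z+c_1+\frac\tau k\big(2(k+1)\vartheta-(k+2)\big)_+ .
\]
For fixed $z$, the function $H$ is affine on either side of $\vartheta_0=\frac{k+2}{2(k+1)}$. So it suffices to check three values. By \eqref{constants},
\[
H(0)=(c_2-c_1)z+c_1\ge0,\qquad H(1)=(1-c_2)(z-1)^2\ge0 .
\]
With $u=1-c_2$, the remaining value is
\[
H(\vartheta_0)=u\vartheta_0z^2-\big(2u-(1+\tau)(1-\vartheta_0)\big)z+u-\tau .
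\]
Its discriminant as a polynomial in $z$ equals
\[
(1-\vartheta_0)\Big[\frac{k(1+\tau)^2}{2(k+1)}-4u\Big(c_2-\frac{2\tau}k\Big)\Big],
\]
which is nonpositive by \eqref{constants}. Thus $H(\vartheta_0)\ge0$.
\end{proof}

The next two lemmas allow us to use $Q_k$ and $Q_{k+1}$ as test functions on a nonsmooth set. They are versions of steps in \cite{WZ}. We prove them directly, by describing the quotients through supporting quadrics.

Fix $j\in\{k,k+1\}$ and a compact convex set $\Omega$ with more than one point. Let $\Gamma$ be the cone of symmetric forms on $T_xN^{n+1}(K)$ with $\sigma_1,\dots,\sigma_{j+2}>0$, and put
\[
F=\frac{j+1}{n-j}\,\frac{\sigma_{j+2}}{\sigma_{j+1}}\quad\text{on }\Gamma .
\]
This function is monotone, concave and homogeneous of degree one (see \cite[Section 2]{HS}). It extends continuously by zero to $\partial\Gamma$. Let $\nu$ be an outer normal vector of any length at $x\in\Omega$. For $i\ge1$, let $q_i(x,\nu)$ be the maximum of $F(A)$ over all $A\in\overline\Gamma$ such that $|A|\le i$ and
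\begin{equation}\label{quadric}
\langle\nu,z\rangle+\tfrac12A(z,z)\le0\qquad\text{whenever }\exp_xz\in\Omega,\ |z|<1/i .
\end{equation}
The form $A=0$ qualifies, and the conditions are closed in $(x,\nu,A)$. So $q_i$ is nonnegative, bounded and upper semicontinuous. The sequence $q_i$ increases to a limit $q$ with values in $[0,\infty]$.

\begin{lemma}\label{lem-q}
For each $x$, the function $q(x,\cdot)$ is superadditive and positively homogeneous. At regular points of $\Nor\Omega$ we have $q=Q_j(\kappa)$. If all $\kappa_i(x,\nu)$ are positive, then $x$ is an exposed point of $\Omega$.
\end{lemma}

\begin{proof}
Inequalities of the form \eqref{quadric} can be added and scaled, and $F$ is superadditive. This gives the first claim.

Let $(x,\nu)$ be regular. Near $x$, equality in \eqref{quadric} defines a smooth hypersurface $\Sigma_A$ with second fundamental form $A|_{\nu^\perp}$ at $x$. Let $\delta_A$ be the signed distance from $\Sigma_A$, and let $y=\exp_x\rho\nu$ with $\rho>0$ small. Then $\delta_A\le0$ on $\Omega$ near $x$ if and only if $\delta_A\le\rho$ on $\Omega^\rho$ near $y$. In one direction, project onto $\Omega$. In the other, move a point of $\Omega$ a distance $\rho$ along $\nabla\delta_A$.

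The expression \eqref{parallel} is strictly increasing in $\kappa_i$. Comparing $\partial\Omega^\rho$ with $\{\delta_A=\rho\}$ at $y$ therefore gives two facts.
\begin{enumerate}
\item If \eqref{quadric} holds for small $z$, the ordered eigenvalues of $A|_{\nu^\perp}$ are at most the ordered $\kappa_i$. By interlacing, those of $A$ are at most $(\kappa,\infty)$.
\item If $b_i<\kappa_i$ are real and $b_{n+1}\in\R$, then \eqref{quadric} holds for small $z$ with $A=\operatorname{diag}(b_1,\dots,b_{n+1})$ in the principal frame completed by $\nu$.
\end{enumerate}
If $Q_j(\kappa)=0$, the forms in (1) have at most $j+1$ positive eigenvalues. They are not in $\Gamma$, so $q=0$. Otherwise, let $\kappa'$ be $\kappa$ truncated at a large finite value. Then $F(\kappa',b)$ increases to $Q_j(\kappa')$ as $b\to\infty$. Removing the truncation, we get $q\le Q_j(\kappa)$ from (1) and $q\ge Q_j(\kappa)$ from (2).

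If all $\kappa_i>0$, take $A$ positive definite in (2). The supporting hyperplane then meets $\Omega$ only at $x$, locally and hence, by convexity, globally.
\end{proof}

\begin{lemma}\label{lem-test}
Let $\Xi_1,\Xi_2$ be combinations of $\Theta_0,\dots,\Theta_n$ with nonnegative coefficients. Suppose $\int v\,d\Xi_1\le\int v\,d\Xi_2$ for every inward speed $v$. Then every compact set $S$ of exposed points of $\Omega$ satisfies
\[
\int_{\pi^{-1}S}Q_j\,d\Xi_1\le\int_{\pi^{-1}S}Q_j\,d\Xi_2 .
\]
\end{lemma}

\begin{proof}
Use Cartesian coordinates if $K=0$ and the Klein model if $K=-1$, with the origin in the relative interior of $\Omega$. We write $\langle\cdot,\cdot\rangle_x$ for the Riemannian metric at $x$. Let $L$ be the linear span of $\Omega$, and put
\[
P=\{p\in L^*:p\le1\text{ on }\Omega\},\qquad P_x=\{p\in P:p(x)=1\}.
\]
These sets are compact and convex. For $(x,\nu)\in\Nor\Omega$ put $h=\langle\nu,x\rangle_x\ge0$. If $h>0$, then $\langle\nu,\cdot\rangle_x=hp$ on $L$ for a unique $p\in P_x$. If $h=0$, then $\nu\perp L$.

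For a bounded upper semicontinuous $w\ge0$ on $\Omega\times P$, let
\[
\hat w(x,p)=\max\Big\{\sum_a\theta_aw(x,p_a):\ p=\sum_a\theta_ap_a,\ p_a\in P_x,\ \theta_a\ge0,\ \sum_a\theta_a=1\Big\}
\]
be the concave envelope of $w(x,\cdot)$ on $P_x$. By Carath\'eodory's theorem $n+2$ terms suffice, so $\hat w$ is upper semicontinuous. Define $v_w(x,\nu)=h\,\hat w(x,p)$ if $h>0$, and $v_w=0$ if $h=0$.

\medskip
Step 1: \emph{If $w\ge0$ is continuous on $L\times P$ and convex in $x$, then $v_w$ is an inward speed.}
Let
\[
\Omega_t=\{x\in L:\ p(x)+t\,w(x,p)\le1\text{ for all }p\in P\}.
\]
This set is compact and convex, and $(1-Ct)\Omega\subset\Omega_t\subset\Omega$ with $C=\max_{\Omega\times P}w$. Let $y=\exp_x\rho\nu$. The differential of $\dist(y,\cdot)$ at $x$ is $-\langle\nu,\cdot\rangle_x$. If $h=0$, the point $(1-Ct)x$ shows that $\dist(y,\Omega_t)=\rho+o(t)$.

Suppose $h>0$, and let $\delta>0$. The function $\hat w(x,\cdot)$ is the infimum of its affine majorants, and affine functions on $P_x$ are restrictions of linear ones. So there is $e\in L$ with $p'(e)>w(x,p')$ for all $p'\in P_x$, and $p(e)\le\hat w(x,p)+\delta$. By compactness of $P$, we have $x-te\in\Omega_t$ for small $t$. Hence
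\[
\dist(y,\Omega_t)\le\rho+t(v_w+h\delta)+o(t).
\]

For the reverse bound let $x_t\in\Omega_t$ be nearest to $y$, so that $x_t\to x$. Sum the constraints at $x_t$ over a representation $p=\sum\theta_ap_a$ attaining $\hat w(x,p)$. This gives $\langle\nu,x_t-x\rangle_x\le-tv_w+o(t)$. The hyperplanes $\{x':\langle\nu,x'-x\rangle_x=-a\}$ are totally geodesic. At $a=0$ the point nearest to $y$ is $x$, and they move there with unit normal speed. So their distance from $y$ is $\rho+a+o(a)$. It follows that $\dist(y,\Omega_t)\ge\rho+tv_w+o(t)$.

\medskip
Step 2: \emph{If $w\ge0$ is bounded, upper semicontinuous and zero outside $S\times P$, then $\int v_w\,d\Xi_1\le\int v_w\,d\Xi_2$.}
Let $0<\delta<1$. Each $z\in S$ is exposed. So there is an affine function $\psi_z$ with $\psi_z(z)=\max_\Omega\psi_z=1+\delta$, and $\psi_z(x)\le0$ for $x\in\Omega$ with $|x-z|\ge\delta$. Choose finitely many $z$ such that the sets $\{\psi_z>1\}$ cover $S$. For these $z$ put
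\begin{align*}
b_z(p)&=\max\big\{w(x',p')-|p-p'|/\delta:\ x'\in\Omega,\ |x'-z|\le\delta,\ p'\in P\big\},\\
w^\delta(x,p)&=\max_z\ b_z(p)\,\psi_z(x)_+ .
\end{align*}
Then $w^\delta$ is as in Step 1, and $w\le w^\delta\le2\sup w$ on $\Omega\times P$.

For $x\in\Omega$ we have $w^\delta(x,p)\le(1+\delta)w(x',p')$ for some $(x',p')$ within $O(\delta)$ of $(x,p)$. Hence $\limsup_{\delta\to0}w^\delta(x,p_\delta)\le w(x,p)$ whenever $p_\delta\to p$. Passing to limits of maximizing representations, we obtain $v_{w^\delta}\to v_w$ pointwise. Step 1 and dominated convergence give the claim.

\medskip
Step 3. For $p\in P_x$, let $p^\sharp\in L$ be given by $\langle p^\sharp,\cdot\rangle_x=p$ on $L$. Put $w_i(x,p)=q_i(x,p^\sharp)$ if $x\in S$ and $p\in P_x$, and $w_i=0$ otherwise. Step 2 applies to $w_i$.

Condition \eqref{quadric} involves only the component of $\nu$ in $L$. So, for $x\in S$ and $h>0$, Lemma \ref{lem-q} gives
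\[
h\,q_i(x,p^\sharp)\le v_{w_i}(x,\nu)\le h\,q(x,p^\sharp)=q(x,\nu).
\]
The pairs with $x\in S$ and $h=0$ form an $\mathfrak m$-null set, because $S$ lies in the relative boundary of $\Omega$, which has measure zero in $L$. Thus $v_{w_i}$ increases to $Q_j\mathbf 1_{\pi^{-1}S}$ almost everywhere. Monotone convergence finishes the proof.
\end{proof}

We now combine these lemmas to bound the total Gauss curvature.

\begin{proposition}\label{prop-Gauss}
Let $\Omega$ be a compact convex set with more than one point, and let $\mu,\varepsilon>0$. Suppose that every inward speed $v$ satisfies
\begin{equation}\label{critical}
\int v\,d\big(\Theta_{k+1}+\tau\mu^2\Theta_{k-1}+\varepsilon\Theta_{k+2}+\varepsilon\Theta_n\big)\le(1+\tau)\mu\int v\,d\Theta_k .
\end{equation}
Then $T_n(\Omega)\le\mu^{m}\,T_k(\Omega)$.
\end{proposition}

\begin{proof}
The measure $\Theta_n$ is carried by a $\sigma$-compact set of regular points at which all $\kappa_i>0$. Its projection $X$ carries $C_n$, and consists of exposed points by Lemma \ref{lem-q}.

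Let $S\subset X$ be compact. By Lemma \ref{lem-test}, inequality \eqref{critical} holds for $v=Q_k\mathbf 1_{\pi^{-1}S}$ and for $v=Q_{k+1}\mathbf 1_{\pi^{-1}S}$. In both cases the right side is finite, since \eqref{Q-e} gives
\[
\int Q_{k+1}\,d\Theta_k\le\int Q_k\,d\Theta_k\le T_{k+1}.
\]

First take $v=Q_k\mathbf 1_{\pi^{-1}S}$. Finiteness and \eqref{Q-e} show that $\Theta_{k+1}=Q_k\Theta_k$ over $S$. With $\Lambda=(1+\tau)\mu$ we get $\int_{\pi^{-1}S}Q_k(Q_k-\Lambda)\,d\Theta_k\le0$. Since $Q_k(Q_k-\Lambda)\ge\Lambda(Q_k-\Lambda)$,
\begin{equation}\label{first}
C_{k+1}(S)\le(1+\tau)\mu\,C_k(S).
\end{equation}
Moreover, $Q_k>0$ almost everywhere for $\Theta_n$. So the term $\varepsilon\Theta_n$ shows that
\begin{equation}\label{second}
C_k(S)=0\quad\Longrightarrow\quad C_n(S)=0 .
\end{equation}

Next take $v=Q_{k+1}\mathbf 1_{\pi^{-1}S}$. The set $\{Q_{k+1}=\infty\}\cap\pi^{-1}S$ is null for $\Theta_{k-1},\Theta_k,\Theta_{k+1}$ by \eqref{Q-e}. It is null for $\Theta_{k+2}$ because of the term $\varepsilon\Theta_{k+2}$. Integrating \eqref{key} over the rest of $\pi^{-1}S$ gives
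\begin{equation}\label{third}
c_1\mu\big(C_{k+1}(S)-\mu C_k(S)\big)+c_2\big(C_{k+2}(S)-\mu C_{k+1}(S)\big)\le0 .
\end{equation}

By inner regularity, \eqref{first}--\eqref{third} hold for all Borel sets $S\subset X$. So they hold almost everywhere on $X$ for the densities $a_l$ of Theorem \ref{thm-Newton}. Consider such a point with $a_n>0$. By \eqref{second} and Theorem \ref{thm-Newton}, all of $a_k,\dots,a_n$ are positive. Put
\[
z_1=\frac{a_{k+1}}{\mu a_k},\qquad z_2=\frac{a_{k+2}}{\mu a_{k+1}} .
\]
Theorem \ref{thm-Newton}, \eqref{first} and \eqref{third} give
\[
\frac{a_n}{\mu^ma_k}\le z_1z_2^{m-1},\qquad z_2\le z_1\le1+\tau,\qquad z_2\le1-\frac{c_1}{c_2}\Big(1-\frac1{z_1}\Big).
\]

We claim that $z_1z_2^{m-1}\le1$. This is clear if $z_1\le1$, so let $z_1>1$. In case (A) we have $z_2\le1/z_1$, and the claim follows since $m\ge2$. In case (B), by \eqref{constants-B},
\[
(m-1)\log z_2\le-\Big(1+\frac\tau2\Big)\Big(1-\frac1{z_1}\Big)\le-\frac{z_1+1}2\Big(1-\frac1{z_1}\Big)\le-\log z_1 ,
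\]
which proves the claim. Hence $a_n\le\mu^ma_k$ almost everywhere on $X$, and $T_n=C_n(X)\le\mu^mT_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
For a nonempty compact convex set, put
\[
r=f_k^{-1}(W_k),\qquad \Delta=f_{k-1}(r)-W_{k-1},\qquad \mathcal D=W_{k+1}-f_{k+1}(r)-\tau\lambda(r)^2\Delta .
\]
By Theorem \ref{thm-AF}, $0\le\Delta\le f_{k-1}(r)$. So $\lambda(r)^2\Delta=O(r^{m})$ as $r\to0$. Interpreting this term as zero at $r=0$ makes $\mathcal D$ continuous.

Suppose that $\mathcal D(\Omega_0)<0$ for some $\Omega_0$. Choose $\varepsilon>0$ so small that
\[
J=\mathcal D+\varepsilon(W_{k+2}+W_n)
\]
is negative at $\Omega_0$. By Blaschke's selection theorem, $J$ has a minimizer $\Omega$ among the nonempty compact convex subsets of $\Omega_0$. Then $\mathcal D(\Omega)<0$, so $r>0$ and $\Omega$ has more than one point.

Define $R$ by $f_{k+1}(R)=W_{k+1}(\Omega)$. Then $R\ge r$ by Theorem \ref{thm-AF}. Since $f_{k+1}$ is convex and $f_{k+1}'=\lambda f_k'$, the inequality $\mathcal D(\Omega)<0$ gives $R-r<\tau\lambda(r)\Delta/f_k'(r)$. The convexity of $\lambda$ then yields
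\begin{equation}\label{lambda-R}
\lambda(R)>\lambda(r)-\delta,\qquad\text{where}\quad\delta=\frac{\tau\lambda(r)\Delta}{\phi(r)^2f_k'(r)}\ge0 .
\end{equation}
Regard $\mathcal D$ as a function of $W_{k+1},W_k,W_{k-1}$. Using $\tau<1$ and \eqref{lambda-R},
\[
-\frac{\partial\mathcal D}{\partial W_k}=\frac{f_{k+1}'+\tau\lambda^2f_{k-1}'+2\tau\lambda\lambda'\Delta}{f_k'}\bigg|_r=(1+\tau)\lambda(r)-2\delta<(1+\tau)\lambda(R).
\]
So we can choose $0<\mu<\lambda(R)$ with $-\partial\mathcal D/\partial W_k\le(1+\tau)\mu$. We also have $\partial\mathcal D/\partial W_{k-1}=\tau\lambda(r)^2\ge\tau\mu^2$. By minimality and Lemma \ref{lem-variation}, every inward speed satisfies \eqref{critical}. Proposition \ref{prop-Gauss} gives $T_n(\Omega)\le\mu^mT_k(\Omega)$.

On the other hand, $k+1\le n-1$. So Theorem \ref{thm-AF} gives $W_{n-1}(\Omega)\ge f_{n-1}(R)$ and $W_{k-1}(\Omega)\le f_{k-1}(R)$. By \eqref{T-W} and $K\le0$,
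\[
T_n(\Omega)\ge T_n(B_R)=\lambda(R)^mT_k(B_R)>\mu^mT_k(B_R)\ge\mu^mT_k(\Omega).
\]
This is a contradiction. Hence $\mathcal D\ge0$, in both cases (A) and (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $K=-1$ and $W_k(\Omega)=f_k(r)$, and keep the notation $\Delta$. By \eqref{T-W} and Theorem \ref{thm-three} with $\tau=k/m$,
\[
T_k(\Omega)-T_k(B_r)=m\big(W_{k+1}(\Omega)-f_{k+1}(r)\big)-k\Delta\ge k(\coth^2r-1)\Delta=\frac{k\Delta}{\sinh^2r}.
\]
By Theorem \ref{thm-AF}, $\Delta\ge0$, with equality only for geodesic balls. Since $\int_M\sigma_k\,d\mu_g=\binom nkT_k(\Omega)$, the theorem follows.
\end{proof}

\section{The linear inequality and counterexamples}

Both parts of Theorem \ref{thm-linear} depend on the contribution of an edge. Let $\nu_1,\nu_2$ be unit vectors at an angle $\theta\in(0,\pi/2)$. The unit vectors between them are $s\nu_1+b\nu_2$, where
\[
s=\frac{\sin\alpha}{\sin\theta},\qquad b=\frac{\sin(\theta-\alpha)}{\sin\theta},\qquad0\le\alpha\le\theta .
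\]

\begin{lemma}\label{lem-edge}
Fix an integer $i\ge0$. Put $\gamma_{l,i}=0$ for $0\le l\le i$, and
\[
\gamma_{l,i}=(l+1)\binom l{i+1}\int_0^\theta s^{l-i}b^i\,d\alpha\qquad(l>i).
\]
Then $\gamma_{l,i}$ is a nondecreasing convex sequence in $l$.
\end{lemma}

\begin{proof}
For $0\le z<1$,
\[
\sum_l\gamma_{l,i}z^l=(i+2)z^{i+1}I(z),\qquad I(z)=\int_0^\theta\frac{s\,b^i}{(1-sz)^{i+3}}\,d\alpha .
\]
So it suffices to show that $(1-z)^2I(z)$ has nonnegative Taylor coefficients. Polar coordinates in the plane of $\nu_1,\nu_2$ give
\[
I(z)=(i+3)\sin\theta\iint_{D}XY^i\,dX\,dY,\qquad D=\{X,Y\ge0:\ |X\nu_1+Y\nu_2|\le1+zX\}.
\]
Put $u=(1-z)X$ and $w=(1-z)(1-u)/u$. Since $\cos\theta>0$, up to a null set $D$ is given by $0<u<1$ and $0\le Y\le(1-u)\beta(w)$. Here $\beta$ is the positive root of $w\beta^2+2\beta\cos\theta=w+2$. Therefore
\[
(1-z)^2I(z)=\frac{(i+3)\sin\theta}{i+1}\int_0^1u(1-u)^{i+1}\beta(w)^{i+1}\,du .
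\]
The formula $\frac1\pi\int_{-c}^c\frac{\sqrt{c^2-y^2}}{y+a}\,dy=a-\sqrt{a^2-c^2}$, valid for $a>c>0$, gives
\[
\beta(w)=\frac{\sqrt{(1+w)^2-\sin^2\theta}-\cos\theta}{w}=1+\frac1\pi\int_{-\sin\theta}^{\sin\theta}\frac{\sqrt{\sin^2\theta-y^2}}{(1+y)(1+y+w)}\,dy .
\]
For fixed $u$ and $y$, the function $(1+y+w)^{-1}$ has nonnegative Taylor coefficients in $z$. So do $\beta(w)$, its powers, and the integral above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linear}]
Inequality \eqref{linear} says that $T_k>nW_k$. By \eqref{T-W},
\begin{equation}\label{split}
T_k-nW_k=(n-k)W_{k+1}-nW_k+kW_{k-1}=\mathcal B+(n-2k-2)(W_{k+1}-W_k),
\end{equation}
where $\mathcal B=(k+2)W_{k+1}-2(k+1)W_k+kW_{k-1}$ is a second difference of the sequence $(l+1)W_l$.

\medskip
Case 1: $n\ge2k+2$. Since $f_{k+1}\ge f_k$, Theorem \ref{thm-AF} gives $W_{k+1}\ge W_k$. So it suffices to prove $\mathcal B(\Omega)>0$.

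Center the balls $B_\rho$ at an interior point of $\Omega$. The family $\Omega\cap B_\rho$ is Lipschitz in the Hausdorff metric. By Lemma \ref{lem-variation}, $\mathcal B(\Omega\cap B_\rho)$ is Lipschitz in $\rho$, and it vanishes at $\rho=0$.

For almost every $\rho$, the hypersurfaces $\partial B_\rho$ and $M$ meet transversally along a possibly empty edge $\Sigma$. Their outer normals $\nu_1,\nu_2$ make an angle $\theta\in(0,\pi/2)$ there. Let $h'\ge0$ be the second fundamental form of $M$ restricted to $T\Sigma$, and write $\lambda=\coth\rho$. At the normal $s\nu_1+b\nu_2$, one principal curvature of $\Omega\cap B_\rho$ is infinite. The others are the eigenvalues of $s\lambda\,\mathrm{Id}+bh'$. On the edge, therefore, $\Theta_0=0$ and
\begin{equation}\label{edge}
d\Theta_l=\binom nl^{-1}\sigma_{l-1}(s\lambda\,\mathrm{Id}+bh')\,d\alpha\,d\Sigma
=\sum_{i=0}^{l-1}\frac{\binom l{i+1}}{\binom n{i+1}}(s\lambda)^{l-1-i}b^i\sigma_i(h')\,d\alpha\,d\Sigma .
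\end{equation}
When $\rho$ decreases, the inward speed is $1$ on the spherical face, $s$ on the edge, and $0$ on the face contained in $M$. By Lemma \ref{lem-variation},
\[
(l+1)\frac d{d\rho}W_l(\Omega\cap B_\rho)=(l+1)\lambda^l\,|\Omega\cap\partial B_\rho|+\sum_{i=0}^{n-1}\int_\Sigma\frac{\sigma_i(h')}{\binom n{i+1}\lambda^{i+1}}\,\lambda^l\gamma_{l,i}\,d\Sigma .
\]
A product of nonnegative, nondecreasing, convex sequences is convex. Since $\lambda>1$, Lemma \ref{lem-edge} shows that the right side is convex in $l$. It is strictly convex for small $\rho$. Integrating in $\rho$ gives $\mathcal B(\Omega)>0$.

\medskip
Case 2: $n\le2k+1$. Let $R\ge1$ and $\lambda=\lambda(R)$. Cut a cap off $B_R$ by a hyperplane perpendicular to a fixed radius, and let the depth of the cap increase from $0$ to a small number $t_0$. At each depth the new face is a disc of some radius $\varrho$, with boundary $\Sigma$. The normals of the sphere and of the disc make an angle $\theta$ with $\sin\theta=\lambda/\lambda(\varrho)$. Below, $o(1)$ refers to $t_0\to0$ and is uniform in $R\ge1$.

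We have $\theta=\lambda\varrho(1+o(1))$, and the disc moves with speed $1+o(1)$. So $W_0$ decreases at the rate $\frac1n\varrho|\Sigma|(1+o(1))$. For $l\ge1$ only the edge contributes, and its speed is $b(1+o(1))$. By \eqref{edge} with $h'=0$, the functional $W_l$ decreases at the rate
\[
\frac ln\lambda^{l-1}|\Sigma|\,(1+o(1))\int_0^\theta s^{l-1}b\,d\alpha=\frac{\lambda^l}{l+1}\cdot\frac{\varrho|\Sigma|}n\,(1+o(1)).
\]
Thus, if $V$ is the volume of the cap, its removal changes $W_l$ by
\begin{equation}\label{cap}
-\frac{\lambda^l}{l+1}\,V\,(1+o(1))\qquad(0\le l\le n).
\end{equation}
Now
\[
\frac{n-k}{k+2}-\frac n{k+1}+1=\frac{2k+2-n}{(k+1)(k+2)}>0 .
\]
Fix $t_0$ small. By \eqref{split} and \eqref{cap}, for all large $R$ the removal of one cap lowers $T_k-nW_k$ by at least a constant $c>0$ independent of $R$.

The caps have bounded diameter, so $B_R$ has at least $c'e^{nR}$ disjoint caps of depth $t_0$. The computation is local, so their effects add. Let $\Omega_R$ be the convex body left after removing them all. Since $T_k(B_R)-nW_k(B_R)=o(e^{nR})$ and $W_k(\Omega_R)$ is comparable to $e^{nR}$,
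\[
\limsup_{R\to\infty}\frac{T_k(\Omega_R)}{W_k(\Omega_R)}<n=\lim_{r\to\infty}\frac{T_k(B_r)}{W_k(B_r)} .
\]
For large $R$, the body $\Omega_R$ therefore strictly violates both \eqref{linear} and \eqref{main-ineq}. By continuity, so does every smooth convex body close enough to it.
\end{proof}

\begin{remark}\label{rem-best}
Formula \eqref{cap} holds in $\R^{n+1}$ as well. Remove a single cap of small volume $V$ from a fixed ball. Then the left side of \eqref{three} is $\frac{\lambda^{k+1}V}{(k+1)(k+2)}(1+o(1))$, and the right side is $\frac{\tau\lambda^{k+1}V}{k(k+1)}(1+o(1))$. So \eqref{three} fails in both spaces whenever $\tau>k/(k+2)$.
\end{remark}

\end{document}
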